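\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hbar}{\overline{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title{Restriction in reduced 1-cohomology\\ without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\baselineskip=16pt

\begin{abstract}
Fern\'os and Valette determined when restriction to a compactly generated closed normal subgroup kills all reduced first cohomology. Their argument relies on the structure theorem for locally compact abelian groups. We give a short proof from the definitions, in which that theorem is replaced by an elementary inequality.
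\end{abstract}

\section{Introduction}

By the work of Delorme and Guichardet, a $\sigma$-compact locally compact group $G$ has property (T) exactly when $H^1(G,\pi)=0$ for all unitary representations $\pi$ (see \cite{BHV}). Shalom \cite{ShaInv} proved that, when $G$ is compactly generated, it suffices to test this on the reduced cohomology $\Hbar(G,\pi)$.

Fern\'os and Valette \cite{FV} found that Shalom's theorem has no direct counterpart for pairs: restriction to a closed subgroup $A$ may kill all reduced first cohomology of $G$ although $(G,A)$ fails relative property (T). The Heisenberg group with its center is such a pair. Their main theorem (Section 5.2 in \cite{FV}) says what this vanishing does amount to, in terms of two properties recalled in Section \ref{defs}.

\begin{Thm}[Fern\'os--Valette]\label{main}
For a compactly generated closed normal subgroup $A$ of a locally compact group $G$, the two conditions below are equivalent.
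\begin{enumerate}
\item The pair $(G,A)$ has weak relative $(H_T)$ and relative property $F\E$.
\item The restriction map $\Hbar(G,\pi)\to\Hbar(A,\pi|_A)$ vanishes for all unitary representations $\pi$ of $G$.
\end{enumerate}
\end{Thm}

Our purpose is to prove Theorem \ref{main} using nothing beyond compactness, orthogonal projections and finite-dimensional linear algebra.

\subsection{Comparison with Earlier Work}

The only earlier proof we know of is the one in \cite{FV}, and we take two ideas from it: to split a cocycle along the $A$-fixed vectors, and to apply relative property $F\E$ to the span of the resulting image of $A$.

The crux is that this span has finite dimension. In \cite{FV} one passes to $A/\overline{[A,A]}$, finds in it an open product of a compact group and a vector group by the structure theorem (Theorem 2.4.1 in \cite{RudinF}), and then treats the compact factor, the vector factor and the discrete quotient. The structure theorem is the one deep ingredient of that proof; it is usually derived from Pontryagin duality.

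We remove it, together with the abelianization and the three cases. In their place we exhibit a finite spanning set directly, by showing that a certain distance $d$ satisfies $2d\leq d$ (Lemma \ref{span}). We also handle one cocycle at a time, so that no decomposition of the reduced cohomology spaces is needed.

Neither the statement of Lemma \ref{span} nor the device used to prove it is new. The device is the classical one behind F.~Riesz's theorem that locally compact vector spaces are finite-dimensional (Theorem 1.22 in \cite{RudinA}), and the same finite covering is the first step towards the structure theorem (Section 2.4 in \cite{RudinF}). Our observation is that Theorem \ref{main} requires only this first step.

Section 2 fixes notation and contains the lemma. The theorem is proved in Section 3, which ends with comments on the role of compact generation.

Throughout, groups are locally compact, and actions and representations are continuous (strongly so, for representations). Second countability and separability, which are standing assumptions in \cite{FV}, play no role.

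\section{Cocycles and homomorphisms}

\subsection{Notation}

Let $\pi$ be a unitary representation of $G$ on $\HH$. The space $Z^1(G,\pi)$ of \emph{cocycles} consists of the continuous maps $b:G\to\HH$ satisfying
$$b(gh)=b(g)+\pi(g)b(h)\qquad (g,h\in G).$$
It carries the topology of uniform convergence on compact sets. The \emph{coboundaries} $g\mapsto\pi(g)v-v$ form a subspace $B^1(G,\pi)$, and $\Hbar(G,\pi)$ is the quotient of $Z^1(G,\pi)$ by the closure of that subspace. Thus the restriction map $\Hbar(G,\pi)\to\Hbar(A,\pi|_A)$ vanishes precisely when $b|_A$ is a limit of coboundaries of $A$ for each $b\in Z^1(G,\pi)$.

A cocycle $b$ defines an isometric action $g\cdot v=\pi(g)v+b(g)$. Every isometric action on the Euclidean space $\E^n$ has this form, with $\pi$ orthogonal.

If $V\subset\HH$ is a closed $\pi(G)$-invariant subspace, the orthogonal projection $P_V$ commutes with $\pi(G)$. Hence $P_V\circ b$ is a cocycle for the subrepresentation on $V$. We write $\HH^A$ for the space of $\pi(A)$-fixed vectors.

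\subsection{Homomorphisms to normed spaces}

\begin{Lem}\label{span}
Let $c$ be a continuous homomorphism from a compactly generated locally compact group $A$ to the additive group of a normed space. Then $c(A)$ spans a finite-dimensional subspace.
\end{Lem}

\begin{proof}
Let $K$ be a compact neighborhood of the identity which generates $A$. As $KK$ is compact, $KK\subset FK$ for some finite set $F\subset A$. Let $W$ be the linear span of $c(F)$, and choose $k\in K$ for which $d=\dist(c(k),W)$ is maximal. Writing $k^2=fk'$ with $f\in F$ and $k'\in K$, we get $2c(k)=c(f)+c(k')$, so
$$2d=\dist(2c(k),W)=\dist(c(k'),W)\leq d.$$
Thus $d=0$. Being finite-dimensional, $W$ is closed, so it contains $c(K)$ and therefore $c(A)$.
\end{proof}

\section{Vanishing of the restriction map}

\subsection{Two Relative Properties}\label{defs}

Both definitions come from \cite{FV}; the first is modeled on Shalom's property $(H_T)$ \cite{ShaActa}. Here $A$ is a closed subgroup of $G$.

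\begin{Def}
The pair $(G,A)$ has \emph{weak relative $(H_T)$} if the map $\Hbar(G,\pi)\to\Hbar(A,\pi|_A)$ vanishes whenever $\pi$ is a unitary representation of $G$ without non-zero $A$-fixed vectors.
\end{Def}

\begin{Def}
The pair $(G,A)$ has \emph{relative property $F\E$} if, whenever $G$ acts by isometries on some $\E^n$, there is a point fixed by $A$.
\end{Def}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$: Let $b\in Z^1(G,\pi)$. Since $A$ is normal, $\HH^A$ is $\pi(G)$-invariant, so $b=c+c'$ for cocycles $c$ and $c'$ with values in $\HH^A$ and $(\HH^A)^\perp$ respectively. By weak relative $(H_T)$, applied to $(\HH^A)^\perp$, the cocycle $c'|_A$ is a limit of coboundaries. It is therefore enough to show that $c|_A=0$.

As $A$ fixes the values of $c$, we have $c(ag)=c(a)+c(g)$ for $a\in A$ and $g\in G$. In particular $c|_A$ is a homomorphism, and the linear span $V$ of $c(A)$ is finite-dimensional by Lemma \ref{span}. Applying $c$ to the identity $ga=(gag^{-1})g$ and cancelling $c(g)$ gives
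$$\pi(g)c(a)=c(gag^{-1}),$$
so $V$ is $\pi(G)$-invariant. The cocycle $P_V\circ c$ thus defines an isometric action of $G$ on $V$, which we view as a real Euclidean space. In this action, each $a\in A$ is the translation by $c(a)$. Relative property $F\E$ provides a point fixed by these translations, so $c|_A=0$.

\medskip

$(2)\Rightarrow(1)$: Weak relative $(H_T)$ is a special case of (2). Let $g\cdot x=\rho(g)x+b(g)$ be an isometric action on $\E^n$, and regard $b$ as a cocycle for the complexification $\pi$ of $\rho$. The space $B^1(A,\pi|_A)$ is finite-dimensional, hence closed. So (2) yields $v\in\C^n$ with $b(a)=\pi(a)v-v$ for all $a\in A$. Taking real parts, we see that $A$ fixes the point $-\re v$.
\end{proof}

The proof is now complete. We close with two comments on the hypothesis.

\begin{Rem}
Compact generation was used only to know that $\dim V<\infty$. This also holds whenever the space $\Hom(A,\R)$ of continuous homomorphisms is finite-dimensional, because $\xi\mapsto\re\langle c(\cdot),\xi\rangle$ embeds the real span of $c(A)$ in $\Hom(A,\R)$. So Theorem \ref{main} remains true for such $A$, for instance for the discrete group $\Q^n$.
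\end{Rem}

\begin{Ex}
Some finiteness assumption on $A$ is necessary. Let $\Gamma$ be the simple group of even finitely supported permutations of $\N$. Let $A\subset\ell^2(\N)$ be the additive group generated by the differences $e_j-e_i$ of standard basis vectors, and let $G=A\rtimes\Gamma$, with the discrete topology.

For an abelian group, a unitary representation without non-zero fixed vectors has $\Hbar=0$ \cite{Guic}. Hence $(G,A)$ has weak relative $(H_T)$.

An isometric action of $G$ on $\E^n$ gives a homomorphism to $GL_{n+1}(\C)$. This is not injective on the subgroup $(\Z/3\Z)^{n+2}$ of $\Gamma$, as one sees by simultaneous diagonalization. By simplicity it is trivial on $\Gamma$, hence on the commutators $\gamma(a)-a$ with $\gamma\in\Gamma$, $a\in A$. These include every $e_j-e_i$: take $a=e_i-e_k$ with $k\neq i,j$, and $\gamma$ fixing $k$ and sending $i$ to $j$. So the action is trivial, and $(G,A)$ has relative property $F\E$.

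Now let $G$ act unitarily on $\ell^2(\N)$ through $\Gamma$. Then $b(a\gamma)=a$ is a cocycle which is non-zero on $A$, while all coboundaries vanish on $A$. Thus condition (2) fails.
\end{Ex}

\end{document}
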